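\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace,hyperref}
\newcommand{\mmkc}{\textsc{Minmax $k$-cut}\xspace}
\newcommand{\mskc}{\textsc{Minsum $k$-cut}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]

\title{A Faster Parameterized Approximation Scheme for Min-max $k$-cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \mmkc, the vertices of an edge-weighted graph must be split into $k$ non-empty parts while keeping the largest cut value of a part as small as possible. Chandrasekaran and Wang gave a $(1+\epsilon)$-approximation in time $(k/\epsilon)^{O(k^2)}n^{O(1)}$. We give randomized schemes with run-times $2^{O(k^2)}(1/\epsilon)^{O(k\log k)}n^{O(1)}$ and $k^{O(k^2)}(1/\epsilon)^{O(k)}n^{O(1)}$. We also solve the problem exactly in randomized time $2^{O(k^2)}n^{O(k)}$, where the previous bound was $n^{O(k^2)}$. The factor $2^{O(k^2)}$ is close to optimal: already for a fixed $\epsilon$, replacing it by $2^{O(k^{2-c})}$ would solve 3-SAT with $s$ clauses in time $2^{s^{1-c/2+o(1)}}$. Our main tool is a procedure that, given one vertex from each part of an optimum, contracts the graph to $O(k^2)$ vertices.
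\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an $n$-vertex graph with positive integer edge weights $w$, and let $2\le k\le n$. Write $d(S)$ for the total weight of the edges with exactly one end in $S$. The \emph{cost} of a partition of $V$ into non-empty parts $V_1,\dots,V_k$ is $\max_i d(V_i)$. The problem \mmkc asks for a partition of least cost, and we denote this cost by $\OPT$. Throughout, run-times suppress a polynomial in the bit length of the weights.

\medskip\noindent\emph{Motivations.}
The max objective is the natural one when each part pays for its own boundary, as a processor pays for its own communication. Its study goes back to Lawler \cite{La73}. It also tests whether the methods developed for global cuts extend to objectives that do not add up over edges.

\medskip\noindent\emph{\mskc and prior works.}
Minimizing $\sum_i d(V_i)$ is the classical problem \mskc. Its exact run-time fell from $n^{O(k^2)}$ \cite{GH94} to $\tilde O(n^{2k-2})$ \cite{KS96} and then to $n^k(\log n)^{O(k^2)}$ \cite{GHLL}. Lokshtanov, Saurabh, and Surianarayanan \cite{LSS} found a $(1+\epsilon)$-approximation in time $(k/\epsilon)^{O(k)}n^{O(1)}$. Li and Vaughn \cite{LV} recently sharpened both results. For the sum objective, the exponents of $n$ and of $1/\epsilon$ are thus linear in $k$.

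\medskip\noindent\emph{Fixed-terminal variants.}
If each part must contain a prescribed terminal, then the max objective is NP-hard already for $k=4$ \cite{ST04}. This variant has an $O(\sqrt{\log n\log k})$-approximation \cite{BFK}, and it is fixed-parameter tractable in $k$ and the optimum value together \cite{KPST}.

\medskip\noindent\emph{\mmkc and prior works.}
The work closest to ours is by Chandrasekaran and Wang \cite{CW}. They proved that \mmkc is NP-hard and W[1]-hard, and gave a randomized $(1+\epsilon)$-approximation in time $(k/\epsilon)^{O(k^2)}n^{O(1)}$. It rests on an exact algorithm with run-time $(k\lambda)^{O(k^2)}n^{O(1)}$ for instances with $\OPT\le\lambda$. With arbitrary weights, the problem can be solved in time $n^{O(k^2)}$ \cite{CW,CC23,BCW}. We know of no later improvement to any of these three bounds.

\subsection{Results}

We begin with a limit on what can be achieved.

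\begin{theorem}\label{thm:hard}
There is a constant $\epsilon_0>0$ such that approximating \mmkc within $1+\epsilon_0$ is NP-hard. If it can be done in time $2^{O(k^{2-c})}n^{O(1)}$ for some $c\in(0,1)$, then 3-SAT with $s$ clauses can be solved in time $2^{s^{1-c/2+o(1)}}$. The implication also holds for randomized algorithms.
\end{theorem}

We state this as a reduction because of the recently announced refutations of the exponential time hypothesis. The announced algorithms do not save a fixed power of $s$ in the exponent \cite{SH,Molter}. Our main result matches the exponent $k^2$ and reduces the exponent of $1/\epsilon$ from quadratic to nearly linear.

\begin{theorem}\label{thm:pas}
For every $\epsilon\in(0,1)$ and every integer $1\le r\le\lceil\log_2k\rceil$, a randomized algorithm finds, with high probability, a $k$-partition of cost at most $(1+\epsilon)\OPT$ in time $k^{O(k^2/r)}(1/\epsilon)^{O(rk)}n^{O(1)}$. The two extreme values of $r$ give the run-times
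\[
2^{O(k^2)}(1/\epsilon)^{O(k\log k)}n^{O(1)}\qquad\text{and}\qquad k^{O(k^2)}(1/\epsilon)^{O(k)}n^{O(1)}.
\]
\end{theorem}

The first bound improves on \cite{CW} in both $k$ and $\epsilon$. It equals $2^{O(k^2)}n^{O(1)}$ for all $\epsilon\ge2^{-k/\log k}$. As in \cite{LSS,CW}, the scheme is derived from an exact algorithm for small optimum values. Ours is randomized, whereas that of \cite{CW} is deterministic.

\begin{theorem}\label{thm:fpt}
Given integers $\lambda\ge1$ and $1\le r\le\lceil\log_2k\rceil$, a randomized algorithm with run-time $k^{O(k^2/r)}\lambda^{O(rk)}n^{O(1)}$ finds an optimum $k$-partition with high probability whenever $\OPT\le\lambda$.
\end{theorem}

Along the way we obtain an exact algorithm whose exponent of $n$ is linear in $k$.

\begin{theorem}\label{thm:exact}
For arbitrary weights, a randomized algorithm finds an optimum $k$-partition with high probability in time $2^{O(k^2)}n^{O(k)}$.
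\end{theorem}

The reduction in \cite{CW} maps \textsc{$h$-clique} to instances with $k=h+1$ and polynomially bounded optimum. Hence an exponent $o(k)$, for $n$ in Theorem \ref{thm:exact} or for $1/\epsilon$ in Theorem \ref{thm:pas}, would solve \textsc{$h$-clique} in time $g(h)n^{o(h)}$ for some function $g$.

\subsection{Outline of techniques}

The algorithm of \cite{CW} uses a spanning tree that crosses an optimum $O(k^2)$ times, and it pays a factor polynomial in $\lambda$ for each crossing. We arrange that only $O(k)$ decisions are this expensive when terminals are known, while $O(k^2)$ further decisions cost a constant factor each.

Suppose that $\lambda$ is within a factor of two of $\OPT$. Then the graph has few nested sets of small cut value, since their differences would form a cheaper partition (Lemma \ref{lem:chain}). This restriction is what makes the fixed-terminal variant tractable here. We grow pieces of the parts one at a time, by adding a vertex and pushing to the furthest minimum cut. A piece stops growing once at most a quarter of its boundary leads to unexplored vertices of its own part. This rule leaves only $O(k^2)$ pieces. A piece of small cut value grows along random edges. A piece of large cut value may need many steps, so it grows along random paths of a maximum flow, and we guess how far to follow each path. An uncrossing argument shows that only $O(k)$ of these guesses are large.

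To avoid trying all $n^k$ terminal sets, we compute representative families of terminal sets over a hierarchy of cuts of value $O(\lambda)$. Two terminal sets can be compared once we know the labels on a boundary around them. We build $r$ nested boundaries and show that one of them meets only $O(k^2/r)$ pieces, whose labels we guess.

Several ingredients are borrowed. Pushing to minimum cuts and posimodular uncrossing come from \cite{DJPSY,ST04,Marx}. Growth along random edges is in the spirit of \cite{KS96}, and guessing along flow paths recalls flow-augmentation \cite{KKPW}. Lemma \ref{lem:private} is a relative of the uncrossing arguments in \cite{GH94,CC23}, and we combine it with leave-one-out sampling as in \cite{Cl95}. Our hierarchy is a variant of unbreakable decompositions \cite{CLPPS,LSS}, which we process with random colorings \cite{CCHPP} and with load vectors as in \cite{CW}. Choosing among nested boundaries is the shifting idea of Baker \cite{Baker}.

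\paragraph{Organization.}
Section \ref{sec:tools} collects the tools. Section \ref{sec:terminals} treats fixed terminals and proves Theorem \ref{thm:exact}, and Section \ref{sec:dp} proves Theorem \ref{thm:fpt}. Sections \ref{sec:reduction} and \ref{sec:pas} derive Theorem \ref{thm:pas}. Section \ref{sec:hard} proves Theorem \ref{thm:hard}, and Section \ref{sec:conclusion} lists open questions.

\section{Tools for the fixed-parameter algorithm}\label{sec:tools}

We view an edge of weight $t$ as $t$ parallel edges. For disjoint $A$ and $B$, let $w(A,B)$ be the weight of the edges between them. Let $\partial D$ be the set of vertices of $D$ that have a neighbor outside $D$. The function $d$ is submodular and posimodular:
\[
d(A)+d(B)\ge d(A\cap B)+d(A\cup B),\qquad d(A)+d(B)\ge d(A\setminus B)+d(B\setminus A).
\]
In all lemmas of Sections \ref{sec:tools}--\ref{sec:dp}, $\lambda$ is a positive integer with
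\begin{equation}\label{eq:promise}
\OPT\ge\lambda/2.
\end{equation}
Our algorithms try several values of $\lambda$, stop any run that exceeds its time bound, and return the best partition found. Wrong values of $\lambda$ are therefore harmless.

\begin{definition}
A \emph{labeling} is a map $\phi:V\to[k]$. Its \emph{parts} are the possibly empty sets $\phi^{-1}(i)$, and its \emph{loads} are their cut values. It is \emph{feasible} if every load is at most $\lambda$. A \emph{$J$-improvement} of $\phi$ is a labeling that agrees with $\phi$ outside $J$ and increases no load.
\end{definition}

A feasible labeling cuts edges of total weight at most $k\lambda/2$.

\begin{definition}
The \emph{closure} $\cl_J(A)$ is the largest minimizer of $d$ among the sets $C$ with $A\subseteq C\subseteq A\cup J$. A set $B$ is \emph{$J$-closed} if $\cl_J(B)=B$.
\end{definition}

The closure is unique by submodularity, and one maximum flow computes it. A set $B$ is $J$-closed exactly when adding any non-empty subset of $J\setminus B$ strictly increases $d$. In particular, $\cl_J(A)$ is $J$-closed.

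\begin{lemma}\label{lem:closure}
Let $B$ be $J$-closed.
\begin{enumerate}[(a)]
\item If $A\subseteq B$ and $J'\subseteq J$, then $\cl_{J'}(A)\subseteq B$.
\item If $Q\subseteq J$, then $d(B\cap Q)\le d(Q)$.
\item For any labeling $\phi$, giving label $i$ to all of $\cl_J(\phi^{-1}(i))$ yields a $J$-improvement. We call this \emph{closing part $i$}.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $C=\cl_{J'}(A)$. Then $d(C\cap B)\ge d(C)$, so $d(C\cup B)\le d(B)$. Since $C\setminus B\subseteq J$, this set is empty.

(b) Combine $d(B\cup Q)\ge d(B)$ with submodularity.

(c) Let $C=\cl_J(\phi^{-1}(i))$. Load $i$ does not increase. For any other part $P$ we have $d(C\setminus P)\ge d(C)$, so posimodularity gives $d(P\setminus C)\le d(P)$.
\end{proof}

A \emph{light chain} of \emph{length} $m$ is a sequence $\emptyset\ne X_1\subsetneq\dots\subsetneq X_m$ with $d(X_j)<\lambda/4$ for all $j$. Its \emph{top} is $X_m$. Assumption \eqref{eq:promise} is used only through the next lemma.

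\begin{lemma}\label{lem:chain}
Light chains with pairwise disjoint tops $K_1,\dots,K_s$ have total length less than $k+\frac{4k}{\lambda}\sum_a d(K_a)$. The same expression bounds $s$ for any pairwise disjoint non-empty sets $K_1,\dots,K_s$.
\end{lemma}
\begin{proof}
Call a chain of length $m$ \emph{cheap} if its top has cut value below $m\lambda/(4k)$. For the first statement, it suffices to show that the cheap chains have total length less than $k$. Suppose not. Select one cheap chain of length at least $k$ if there is one, and otherwise select cheap chains of total length in $[k,2k)$. In both cases the cut values of the selected tops sum to less than $\lambda/2$.

Partition $V$ into the first sets of the selected chains, the differences of their consecutive sets, and the remainder if it is non-empty. There are at least $k$ parts, each of cut value below $\lambda/2$. We now lower the number of parts one at a time while keeping this bound. While some chain has length at least two, merge its first two parts. After that, every union of parts is a union of tops or the complement of one, so any two parts can be merged. We reach a $k$-partition of cost below $\lambda/2$, contradicting \eqref{eq:promise}.

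For the second statement, each $K_a$ is a light chain of length one or satisfies $\frac{4k}{\lambda}d(K_a)\ge1$.
\end{proof}

We need two facts about families of closed sets.

\begin{lemma}\label{lem:private}
Let $p\ge2$, and let $B_1,\dots,B_p\subseteq J$ be $J$-closed sets of cut value at most $\Delta$. Then the pairwise disjoint sets $Q_i=\big(\bigcap_{j\ne i}B_j\big)\setminus B_i$ satisfy $\sum_i d(Q_i)\le8\Delta$.
\end{lemma}
\begin{proof}
Let $O_i=V\setminus(B_i\cup Q_i)$. From $d(B_i\cup Q_i)\ge d(B_i)$ we get $w(Q_i,B_i)\le w(Q_i,O_i)$, and hence $d(Q_i)\le2w(Q_i,O_i)$.

Choose $I\subseteq[p]$ uniformly and let $B=\bigcap_{j\in I}B_j$, with $B=V$ if $I=\emptyset$. Lemma \ref{lem:closure}(b) gives $d(B)\le\Delta$. If $v\in Q_i$ and $u\in O_i$, then $u\notin B_j$ for some $j\ne i$. With probability $1/4$ we have $j\in I$ and $i\notin I$, and then $v\in B$ and $u\notin B$. Each ordered pair $(v,u)$ arises for at most one $i$. Taking expectations gives $\sum_i w(Q_i,O_i)\le4\Delta$.
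\end{proof}

\begin{lemma}\label{lem:indep}
Let $S_0\neq\emptyset$ and $S_1,\dots,S_m$ be disjoint sets, let $J=V\setminus\bigcup_{a}S_a$, and let $X_a=\cl_J(S_0\cup S_a)$ for $0\le a\le m$. Every vertex $v\notin X_0$ lies in at most $2d(S_0)+2$ of the sets $X_a$.
\end{lemma}
\begin{proof}
We use the theorem of Lov\'asz \cite{Lo76} and Cherkassky \cite{Ch77}: an undirected capacitated graph with terminals has a fractional packing of paths between distinct terminals in which, for every terminal, the paths ending there have total value equal to the minimum cut separating it from the other terminals.

Discard the empty sets $S_a$, for which $X_a=X_0$, and contract the others to terminals. Let $\mu_a$ be the minimum cut separating terminal $a$ from the rest. Then $d(X_a)\le\mu_0+\mu_a$. Add a unit edge between $S_0$ and $v$. No $\mu_a$ decreases. Since $v\notin X_0$ and the weights are integers, $\mu_0$ increases by one.

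Take the packing in the new graph, and let $g_a$ be the value of its paths between terminals $0$ and $a$. Thus $\sum_ag_a=\mu_0+1\le d(S_0)+1$. If $v\in X_a$, then the new edge does not leave $X_a$, so $d(X_a)\ge(\mu_0+1)+\mu_a-2g_a$. This forces $g_a\ge1/2$.
\end{proof}

A \emph{hierarchy} is a rooted tree whose nodes are subsets of $V$. The root is $V$, the leaves are the singletons, and every non-leaf node is partitioned by its two or more children.

\begin{lemma}\label{lem:hier}
Suppose that $G$ is connected and all weighted degrees are at most $5\lambda$. In polynomial time one can compute a hierarchy such that
\begin{enumerate}[(i)]
\item every node induces a connected subgraph and has cut value at most $5\lambda$, and
\item for every feasible labeling and every node, some part contains all but at most $21k\lambda^2$ children of the node.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct the children of a set $A$ that satisfies (i) and has $|A|\ge2$, and then recurse. Fix a preorder of a spanning tree of $G[A]$. We maintain a partition of $A$ into at least two \emph{cells} that satisfy (i), starting from singletons. List the cells by their first vertices in the preorder. A \emph{block} is a union of $10\lambda+1$ consecutive cells.

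Suppose that some $U\subseteq A$ with $d(U)\le5\lambda$ contains one block and avoids another. Minimum cut computations find such a set if it exists. Put $U'=U$, and consider in turn each cell $C$ that $U$ splits. By posimodularity, we can replace either $U'$ by $U'\setminus C$ or $C$ by $C\setminus U'$ without increasing the cut value of the replaced set. The new cells are the connected components of $U'$, the components of the shrunken cells, and the intact cells outside $U'$. They satisfy (i), and the cells of the avoided block survive.

Since $G$ is connected, $U'$ has at most $5\lambda$ components. Each component of a shrunken cell has an edge to $U$, so there are at most $5\lambda$ of these. At least $10\lambda+1$ cells disappear. The number of cells therefore drops, and the process ends within $n$ rounds. The final cells are the children of $A$.

Now fix a feasible labeling. At most $k\lambda/2$ cells carry more than one label, and the label changes at most $k\lambda$ times along the preorder. So the other cells form at most $2k\lambda$ maximal stretches of consecutive cells with a common label. Suppose that two different parts each contain a block. One of them, say $P$, has $w(P\cap A,V\setminus A)\le5\lambda/2$. Then $d(P\cap A)\le7\lambda/2$, and $U=P\cap A$ allows another round, a contradiction. Hence all stretches of more than $10\lambda$ cells have the same label, and (ii) follows.
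\end{proof}

\section{Fixed terminals and the exact algorithm}\label{sec:terminals}

The following lemma is our main tool.

\begin{lemma}\label{lem:peel}
There is a randomized polynomial-time algorithm whose input is a pair of disjoint sets $J,Z$ with $w(J,V\setminus(J\cup Z))\le90k\lambda$ and a map $\psi:Z\to[k]$. It either aborts, or extends $\psi$ to some vertices of $J$ and partitions the rest of $J$ into $O(k^2)$ \emph{pieces} of total cut value $O(k\lambda)$.

For each feasible labeling $\phi$ that extends the input $\psi$, with probability at least $2^{-O(k^2)}\min(n,\lambda)^{-O(k)}$ it does not abort, and some $J$-improvement of $\phi$ agrees with the extended $\psi$ and is constant on every piece.
\end{lemma}

We first derive its consequences, and prove it in Sections \ref{sec:grow} and \ref{sec:batch}.

\begin{lemma}\label{lem:extend}
Let $\partial D\subseteq Z\subseteq D\subseteq V$, $\psi:Z\to[k]$, and $\bar x\in\{0,\dots,\lambda\}^k$. In time $2^{O(k^2)}\min(n,\lambda)^{O(k)}n^{O(1)}$, a randomized algorithm either fails or extends $\psi$ to a labeling of $D$ whose loads in $G[D]$ are at most $\bar x$. If the restriction of some feasible labeling of $V$ has these properties, then it succeeds with probability at least $1/2$.
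\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:peel} with $J=D\setminus Z$. All edges incident to $J$ lie in $G[D]$. So the hypothesis of that lemma holds, and a $J$-improvement increases no load in $G[D]$. The load of label $i$ depends only on the set of pieces it receives. For $i=1,\dots,k$, tabulate the sets of pieces that can be distributed among labels $1,\dots,i$ within the bounds $x_1,\dots,x_i$. This takes time $3^{O(k^2)}n^{O(1)}$. Repeat the whole procedure $2^{O(k^2)}\min(n,\lambda)^{O(k)}$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
If $G$ has at least $k$ components, then $\OPT=0$. Otherwise try all powers of two up to $2w(E)$ as $\lambda$. One of them lies in $[\OPT,2\OPT]$. For this value and any $x\le\lambda$, we can test whether $\OPT\le x$: for every $k$-set $Z$, labeled bijectively, apply Lemma \ref{lem:extend} with $D=V$ and $\bar x=(x,\dots,x)$. Amplify the test by repetition and use binary search on $x$.
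\end{proof}

\subsection{Growing the pieces}\label{sec:grow}

\paragraph{Algorithm.}
The set $J$ shrinks as the algorithm runs. In the first stage, for $i=1,\dots,k$, give label $i$ to all of $\cl_J(\psi^{-1}(i))$ and remove the newly labeled vertices from $J$. Let $J_0$ be what remains of $J$.

In the second stage, while $J\ne\emptyset$, pick any $v\in J$ and put $K=\cl_J(\{v\})$. To \emph{add} a vertex $u$ means to replace $K$ by $\cl_J(K\cup\{u\})$. Toss a fair coin repeatedly. On heads, output $K$ as a piece, remove it from $J$, and start the next piece. On tails, do one of the following.
\begin{itemize}
\item \emph{Edge step}, if $d(K)<\lambda/4$. Choose an edge leaving $K$ with probability proportional to its weight, and add its outer end.
\item \emph{Batch}, if $d(K)\ge\lambda/4$. Since $K$ is $J$-closed, there is a flow of value $d(K)$ from $K$ to $V\setminus J$. Decompose it into paths. Draw $h=\lceil640k\,d(K)/\lambda\rceil$ independent paths $P_1,\dots,P_h$, with probabilities proportional to their flow values. For $j=1,\dots,h$, draw an integer $s_j\ge0$ with $\Pr[s_j=s]=\frac1{(s+1)(s+2)}$, and then $s_j$ times add the first vertex of $P_j$ that is not in $K$.
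\end{itemize}
Abort if a vertex to be added is outside $J$, if an edge step or batch does not enlarge $K$, if $d(K)>600k\lambda$, or if the cut values of the pieces sum to more than $364k\lambda$. The run-time is then polynomial, and Lemma \ref{lem:chain} bounds the number of pieces by $O(k^2)$.

\paragraph{Correctness.}
For the analysis, we update $\phi$ during the run. Before iteration $i$ of the first stage, close part $i$. Before starting a piece at $v$, close the part of $v$. Both closures are taken with the current $J$. In the second case, let $U$ be the intersection of the closed part with $J$. By Lemma \ref{lem:closure}(a), $U$ is $J$-closed, it contains the initial $K$, and adding vertices of $U$ keeps $K$ inside $U$.

Call $K$ \emph{finished} if $w(K,U\setminus K)\le d(K)/4$. For a flow path $P$, let $\bar P$ be the vertex set of its longest prefix inside $U$. We declare random actions \emph{correct} as follows.
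\begin{itemize}
\item A coin is correct if it shows heads exactly when $K$ is finished.
\item An edge step is correct if it adds a vertex of $U$.
\item A batch from $K$ to $K'$ is correct if each $s_j$ is the least number of additions after which the current set contains $\bar P_j$, and moreover $K'$ is finished or $d(K')>\frac98d(K)$.
\end{itemize}
If all actions are correct, then the final $\phi$ is the improvement required by Lemma \ref{lem:peel}. The next claim shows that correct actions never cause an abort.

\begin{claim}\label{cl:total}
As long as all actions are correct, the pieces have total cut value at most $364k\lambda$, and $d(K)\le d(U)\le600k\lambda$.
\end{claim}
\begin{proof}
Let $O$ be the set of vertices outside the input sets $J$ and $Z$. Their labels never change. Consider iteration $i$ of the first stage, and let $Z_i=\psi^{-1}(i)$. The sets $\cl_J(Z_i)$ and $Z_i\cup(\phi^{-1}(i)\cap J)$ agree outside $J$. So, among the edges incident to $J$, the first set cuts no more weight than the second. Each such edge cut by the second set either leaves $\phi^{-1}(i)$ or joins $J$ to a vertex of $O$ with label $i$. Summing over $i$, the weight between $J_0$ and the labeled vertices is at most $k\lambda+90k\lambda$. Thus $d(J_0)\le181k\lambda$.

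For each piece $K$, take $J$ and $U$ as they were when $K$ was grown. An edge leaving a piece either leaves $J_0$, or is counted in $w(K,J\setminus K)$ for the first piece $K$ that contains one of its ends. Therefore
\[
\sum_Kd(K)\le d(J_0)+2\sum_Kw(K,U\setminus K)+2\sum_Kw(K,J\setminus U).
\]
The middle term is at most $\frac12\sum_Kd(K)$, since pieces are finished.

Once a part has been closed, it changes only by shrinking or by being closed with a smaller $J$. By Lemma \ref{lem:closure}(a), it never acquires a vertex outside that closed set. Also, a piece never changes its label. Hence the edges from $K$ to $J\setminus U$ stay cut forever. These edge sets are disjoint for different pieces, so the last term is at most $k\lambda$. We obtain $\sum_Kd(K)\le2d(J_0)+2k\lambda\le364k\lambda$.

Finally, $K\subseteq U$ is $J$-closed, so $d(K)\le d(U)\le\lambda+d(J)\le\lambda+(181+364)k\lambda$.
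\end{proof}

Let $\ell=\min(n,600k\lambda)$. Each addition increases both $|K|$ and $d(K)$, so at most $\ell$ successive additions can stay inside $U$. We prove the next claim in Section \ref{sec:batch}.

\begin{claim}\label{cl:batch}
There is an absolute constant $c_0$ such that, after any history of correct actions, a batch with result $K'$ satisfies
$\mathbb E\big[\mathbf 1[\text{correct}]\cdot(2^k\ell)^{c_0d(K')/\lambda}\big]\ge1$.
\end{claim}

\begin{proof}[Proof of Lemma \ref{lem:peel}]
Assign price $2$ to a coin, price $4$ to an edge step, and price $(2^k\ell)^{c_0d(K')/\lambda}$ to a batch. An edge step from an unfinished set is correct with probability more than $1/4$. So after any correct history, the next action satisfies $\mathbb E[\mathbf 1[\text{correct}]\cdot\text{price}]\ge1$. Runs have bounded length, so backward induction gives
\[
\mathbb E\big[\mathbf 1[\text{all actions are correct}]\cdot(\text{product of all prices})\big]\ge1.
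\]
It remains to bound this product in a correct run.

For each piece, the sets from which edge steps were taken form a light chain. Its top lies inside the piece and has no larger cut value. By Lemma \ref{lem:chain} and Claim \ref{cl:total}, there are $O(k^2)$ edge steps in all.

Within a piece, every batch but the last multiplies the cut value by more than $9/8$. Hence the values $d(K')$ of its batches sum to at most ten times the cut value of the piece. Over all pieces they sum to $O(k\lambda)$. In particular, there are $O(k)$ batches and $O(k^2)$ coins. The product is thus at most $2^{O(k^2)}(2^k\ell)^{O(k)}=2^{O(k^2)}\min(n,\lambda)^{O(k)}$, and a run is correct with at least the reciprocal probability.
\end{proof}

\subsection{Analysis of a batch}\label{sec:batch}

\begin{proof}[Proof of Claim \ref{cl:batch}]
Let $K$ be the set at the start of the batch. For a set $I$ of indices, let $K_I=\cl_J(K\cup\bigcup_{i\in I}\bar P_i)$. By Lemma \ref{lem:closure}(a), these sets lie in $U$ and grow with $I$. Moreover, if we start from $K_{I\setminus\{i\}}$ with $i\in I$ and add vertices along $P_i$ until $\bar P_i$ is contained, then we arrive at $K_I$. Let $s(I,i)\le\ell$ be the number of these additions. Write $K^*=K_{[h]}$.

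\emph{Step 1: with probability at least $1/2$, the set $K^*$ is finished or $d(K^*)>\frac98d(K)$.}
Draw one more path $P_{h+1}$, and put $B_i=K_{[h+1]\setminus\{i\}}$. Call $i$ \emph{exceptional} if $d(B_i)\le\frac98d(K)$ and $\bar P_i\not\subseteq B_i$. If there are at least two exceptional indices, apply Lemma \ref{lem:private} to their sets $B_i$. Each $Q_i$ contains $\bar P_i\setminus B_i\ne\emptyset$, and $\sum_id(Q_i)\le9d(K)$. By Lemma \ref{lem:chain}, the number of exceptional indices is in every case at most
\[
k+36k\,d(K)/\lambda\le40k\,d(K)/\lambda\le h/16.
\]
By symmetry, $h+1$ is exceptional with probability at most $1/16$.

Let $\theta$ be the fraction of the flow on paths $P$ with $\bar P\not\subseteq K^*$. We have shown that $\mathbb E\big[\theta\cdot\mathbf 1[d(K^*)\le\frac98d(K)]\big]\le1/16$. By Markov's inequality, with probability at least $1/2$ either $d(K^*)>\frac98d(K)$ or $\theta\le1/8$. Suppose that the first alternative fails and the second holds. Every path with $\bar P\subseteq K^*$ uses an edge from $K^*$ to $V\setminus U$. Thus $w(K^*,V\setminus U)\ge\frac78d(K)\ge\frac79d(K^*)$, and $K^*$ is finished.

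\emph{Step 2: guessing the numbers $s_j$.}
Condition on the multiset of the $h$ paths. This fixes $K^*$ and the event of Step 1, while the order of the paths stays uniformly random. Let $a=d(K^*)/\lambda\ge1/4$ and $\sigma=\lceil36ka\rceil$.

Take any set $I$ of $j\ge128a$ of the paths. Lemma \ref{lem:private}, applied to the sets $K_{I\setminus\{i\}}$ for $i\in I$, gives disjoint sets $Q_i\supseteq\bar P_i\setminus K_{I\setminus\{i\}}$ with $\sum_id(Q_i)\le8a\lambda$. At most $32a$ of them have $d(Q_i)\ge\lambda/4$.

For any other $i$, let $X_1\subsetneq\dots\subsetneq X_{s(I,i)}$ be the closed sets produced on the way from $K_{I\setminus\{i\}}$ to $K_I$. Each added vertex lies in $Q_i$, and $d(X_t\cap Q_i)\le d(Q_i)$ by Lemma \ref{lem:closure}(b). So the sets $X_t\cap Q_i$ form a light chain of length $s(I,i)$. By Lemma \ref{lem:chain}, these lengths sum to at most $k+32ka\le\sigma$. At most $j/4$ of them exceed $4\sigma/j$. Altogether, at least half of the indices $i\in I$ have $s(I,i)\le4\sigma/j$.

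Reveal the order from the last position to the first. With probability at least $2^{-h}$, the right value of $s_j$ is at most $4\sigma/j$ for all $j\ge128a$. In that case, the algorithm draws all the right values with probability at least
\[
(\ell+2)^{-256a}\prod_{j=1}^h\Big(2+\frac{4\sigma}j\Big)^{-2}
=(\ell+2)^{-256a}\left(2^h\binom{h+2\sigma}h\right)^{-2}
\ge(\ell+2)^{-256a}\,2^{-4h-4\sigma}.
\]
Since $h,\sigma=O(ka)$ and $a\ge1/4$, the conditional probability of drawing the right values is at least $2(2^k\ell)^{-c_0a}$ for a suitable $c_0$. Then $K'=K^*$, and Step 1 completes the proof.
\end{proof}

\section{Fixed-parameter algorithm parameterized by $k$ and solution size}\label{sec:dp}

We now prove Theorem \ref{thm:fpt}, starting with two normalizations. We may assume that $G$ has fewer than $k$ components. Multiply all weights by $k$ and connect the components by fewer than $k$ unit edges. An optimum of the new graph is an optimum of the old one, and it has cost below $k(\lambda+1)$. By trying all these values, we may assume that $G$ is connected and $\lambda=\OPT$.

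Next, cap all weights at $\lambda+1$. Replace each vertex by a path with edges of weight $\lambda+1$ and with one vertex for each incident unit edge. Feasible labelings are unaffected, there are $O(\lambda n^2)$ vertices, and all degrees are at most $2\lambda+3\le5\lambda$. Fix a hierarchy from Lemma \ref{lem:hier}.

Let $f=k^{k^2/r}\lambda^{rk}n$. Since $r\le\lceil\log_2k\rceil$, both $2^{k^2}$ and $k^{rk}$ are $f^{O(1)}$. In particular, the normalizations are affordable, and it suffices to run in time $f^{O(1)}$.

\subsection{Subproblems of the dynamic program}

\begin{definition}
A \emph{solution} is a pair $(\phi,T)$, where $\phi$ is feasible and $T$ contains exactly one vertex, called a \emph{terminal}, of each of the $k$ labels. A \emph{$D$-modification} of it is a solution $(\phi',T')$ with $\phi'=\phi$ outside $D$ and $T'\setminus D=T\setminus D$. A family $\cT$ of subsets of $D$ is \emph{representative on $D$} if every solution has a $D$-modification $(\phi',T')$ with $T'\cap D\in\cT$.
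\end{definition}

All our families consist of sets of size at most $k$. The \emph{join} $\cT_1\vee\cT_2$ consists of the unions $T_1\cup T_2$ of size at most $k$, where $T_i\in\cT_i$. If two families are representative on disjoint sets, then their join is representative on the union.

There are at most $(kn)^n$ solutions. If an experiment works for each fixed solution with probability $f^{-O(1)}$, then $f^{O(1)}$ repetitions contain a working outcome for every solution, except with probability $2^{-f}$. We amplify all experiments in this way, including Lemma \ref{lem:extend}. There are $f^{O(1)}$ of them, so we assume from now on that none fails. Below, $M=f^{O(1)}$ is the size bound fixed in Lemma \ref{lem:prune}.

\begin{lemma}\label{lem:node}
Given representative families of size at most $M$ on all children of a node $A$, one can compute a representative family of size at most $M$ on $A$ in time $f^{O(1)}$.
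\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:fpt}]
Start with $\{\emptyset,\{v\}\}$ at each leaf $\{v\}$, and apply Lemma \ref{lem:node} bottom-up. The family at the root contains the terminal set of a solution. Label each of its $k$-sets bijectively, and apply Lemma \ref{lem:extend} with $D=V$ and $\bar x=(\lambda,\dots,\lambda)$.
\end{proof}

\subsection{Frames}

A \emph{frame} is a pair $(F,\psi)$ with $F\subseteq V$ and $\psi:\partial F\to[k]$. Inside a frame, terminal sets can be exchanged.

\begin{lemma}\label{lem:exchange}
Given a frame $(F,\psi)$ and a family $\cT$, one can compute in time $|\cT|f^{O(1)}$ a subfamily $\cT'$ of size at most $(2\lambda+2)^k$ with the following property. Every solution $(\phi,T)$ that extends $\psi$ and has $T\cap F\in\cT$ has an $F$-modification $(\phi',T')$ that extends $\psi$ and has $T'\cap F\in\cT'$.
\end{lemma}
\begin{proof}
Consider every $S\in\cT$ with $S\subseteq F$, every injective labeling of $S$ that is consistent with $\psi$, and every $\bar x\in\{0,\dots,\lambda\}^k$. Apply Lemma \ref{lem:extend} with $D=F$ and $Z=\partial F\cup S$. For each pair consisting of $\bar x$ and the set of labels used on $S$, keep one $S$ for which a call succeeded, if there is one.

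Given $(\phi,T)$, the call for $T\cap F$, its labels, and the loads of $\phi$ in $G[F]$ succeeds. Replace the labeling and the terminals inside $F$ by those of the call kept for the same pair. The labels on $\partial F$ are unchanged, so no load increases. Each label still has exactly one terminal.
\end{proof}

A \emph{region} is a union of at most $k$ disjoint nodes. We prove the next lemma in Section \ref{sec:frames}.

\begin{lemma}\label{lem:frame}
Given a region $D$, a randomized algorithm with run-time $f^{O(1)}$ aborts or returns a frame $(F,\psi)$ with $F\subseteq D$. For each solution $(\phi,T)$, with probability $f^{-O(1)}$ we have $T\cap D\subseteq F$, and some $D$-modification $(\phi',T)$ extends $\psi$.
\end{lemma}

\begin{lemma}\label{lem:prune}
There is a bound $M=f^{O(1)}$ such that every representative family $\cT$ on a region can be \emph{pruned}, in time $|\cT|f^{O(1)}$, to a representative subfamily of size at most $M$.
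\end{lemma}
\begin{proof}
Draw $f^{O(1)}$ frames by Lemma \ref{lem:frame}, so that every solution has a working one. Apply Lemma \ref{lem:exchange} to $\cT$ with each frame, and return the union of the results.
\end{proof}

\subsection{Computing a representative family}

A node may have many children, and we use a random coloring to make most of them independent of each other. Call a solution \emph{tight on $D$} if $d(U\cup S)\ge d(U)$ for every part $U$ and every $S\subseteq D\setminus T$. Every solution has a $D$-modification with the same terminals that is tight on $D$: close parts with $J=D\setminus T$ as long as this lowers a load.

\begin{lemma}\label{lem:color}
Given a non-leaf node $A$ and a set $Y\subseteq V$, a randomized polynomial-time algorithm \emph{marks} some children of $A$ and returns a set $W\subseteq A$ disjoint from them. Let $(\phi,T)$ be tight on $A$, and let $t_A$ be the number of children that meet $T$. With probability at least $\frac12(k\lambda+|Y|)^{-O(t_A)}$,
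\begin{enumerate}[(a)]
\item $\phi$ is constant on $W$, and
\item some union $X_0$ of components of $G-W$ contains $V\setminus A$ and $Y\setminus W$, satisfies $d(X_0)\le5\lambda(t_A+1)$, and has as its marked children exactly the children that meet $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Lambda=5\lambda(k+1)$, $m=8(|Y|+\Lambda)(\Lambda+1)$, and $p=1/(84k\lambda^2m)$. Each child independently receives at most one of the colors $1,\dots,m$, each with probability $p$. Mark the children of color $1$. Let $W$ be the smallest minimizer of $d$ among the subsets of $A$ that contain all children of colors $2,\dots,m$ and avoid all marked children.

Condition on the event, of probability $p^{t_A}$, that all children meeting $T$ are marked. Let $S_0$ be their union together with $V\setminus A$, so that $d(S_0)\le5\lambda(t_A+1)\le\Lambda$. Let $S_a$ be the union of the other children of color $a$. The distribution of $(S_1,\dots,S_m)$ is invariant under permutations.

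Let $U$ be the part given by Lemma \ref{lem:hier}(ii). Except with probability $21k\lambda^2mp=1/4$, it contains $S_1,\dots,S_m$. Since $W\subseteq A\setminus T$, tightness gives $d(U\cup W)\ge d(U)$, and so $d(U\cap W)\le d(W)$. The choice of $W$ then gives $W\subseteq U$, which is (a).

Define $X_0,\dots,X_m$ as in Lemma \ref{lem:indep}. Then $X_0\subseteq X_1=V\setminus W$ and $d(X_0)\le d(S_0)$. Let $Y'$ consist of the vertices outside $X_0$ that lie in $Y$ or have a neighbor in $X_0$. This set has at most $|Y|+\Lambda$ elements, and permuting $S_1,\dots,S_m$ does not change it. By Lemma \ref{lem:indep} and symmetry, $X_1$ meets $Y'$ with probability at most $(|Y|+\Lambda)(2\Lambda+2)/m=1/4$. If it does not, then $X_0$ is a union of components of $G-W$ that contains $Y\setminus W$. It also contains $S_0$ and avoids $S_1$, which gives (b).
\end{proof}

Children are connected, so each marked child lies in a single component of $G-W$.

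\begin{proof}[Proof of Lemma \ref{lem:node}]
Run Lemma \ref{lem:color} with $Y=\emptyset$ a total of $f^{O(1)}$ times, and process each outcome as follows. Let $B_0$ be the union of the components of $G-W$ that meet $V\setminus A$. Discard the outcome if $B_0$ contains more than $k$ marked children. Let $B_1,\dots,B_s$ be those other components that contain at most $k$ marked children. For $0\le j\le s$, let $H_j$ be the union of the marked children in $B_j$. Join their families one at a time, starting from $\{\emptyset\}$ and pruning after each join. This gives a representative family $\mathcal H_j$ on $H_j$.

Let $F_j=W\cup B_1\cup\dots\cup B_j\subseteq A$. Note that $\partial F_s\subseteq\dots\subseteq\partial F_0\subseteq W$. For each label $c$, put $\mathcal R_0=\{\emptyset\}$. Obtain $\mathcal R_j$ by applying Lemma \ref{lem:exchange} to $\mathcal R_{j-1}\vee\mathcal H_j$, using the frame on $F_j$ that has constant label $c$. Take the union of the families $\mathcal R_s\vee\mathcal H_0$ over all outcomes and labels, and prune it on $A$. The time is $f^{O(1)}$.

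It remains to show that this union is representative on $A$. Take a solution, make it tight on $A$, and choose an outcome that satisfies (a) and (b). Let $c$ be the label on $W$. By (b), the outcome is not discarded and $T\cap A\subseteq H_0\cup\dots\cup H_s$. Modify the solution inside each $H_j$ so that $T\cap H_j\in\mathcal H_j$. For $j=1,\dots,s$ in turn, Lemma \ref{lem:exchange} then gives an $F_j$-modification that has label $c$ on $\partial F_j$ and satisfies $T\cap F_j\in\mathcal R_j$. At the end $T\cap A\in\mathcal R_s\vee\mathcal H_0$, and all changes were made inside $A$.
\end{proof}

\subsection{Generating frames and proof of Lemma \ref{lem:frame}}\label{sec:frames}

We first show how to separate a given small set from the unknown terminals, without locating them.

\begin{lemma}\label{lem:shield}
Given a region $D$ and a set $Y\subseteq D$, a randomized polynomial-time algorithm aborts or returns sets $J,Z\subseteq D$ and a labeling of $Z$, where $Y\subseteq J\cup Z$ and $d(J)\le45k\lambda$. For each solution $(\phi,T)$ that is tight on $D$, with probability $(k\lambda+|Y|)^{-O(k)}$ the labeling agrees with $\phi$ and $J\cap T=\emptyset$.
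\end{lemma}
\begin{proof}
The \emph{key nodes} are the nodes that form $D$, the leaves $\{y\}$ with $y\in Y$, and the lowest common ancestors of such leaves within each node that forms $D$. There are at most $k+2|Y|$ of them. For a descendant $C$ of a node that forms $D$, let $C^*$ be the smallest node containing $Y\cap C$, or $\emptyset$ if $Y\cap C=\emptyset$. A non-empty $C^*$ is a key node contained in $C$.

Let $\mathcal A$ consist of the smallest key node containing each terminal in $D$. Guess $\mathcal A$ uniformly among the sets of at most $k$ key nodes. For each non-leaf $A\in\mathcal A$, apply Lemma \ref{lem:color} to $A$ and $Y$, obtaining a set $W_A$. Let $X_A$ be the union of the components of $G-W_A$ that meet $Y$. Let $Z$ be the union of the sets $W_A$ and the leaves in $\mathcal A$, and guess one label for each of these at most $k$ sets. Obtain $J$ from $D\cap\bigcap_AX_A$ by deleting
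\begin{itemize}
\item the leaves in $\mathcal A$, and
\item the set $C\setminus C^*$, for every non-leaf $A\in\mathcal A$ and every marked child $C\subseteq X_A$ of $A$.
\end{itemize}
By construction $Y\setminus Z\subseteq J$. Abort if the labels conflict or $d(J)>45k\lambda$.

The nodes that meet $T$ form a tree with $k$ leaves. Hence $\sum_A(t_A-1)\le k-1$, and $\sum_At_A<2k$. So with the stated probability all guesses are right and all applications of Lemma \ref{lem:color} work. In that case $X_A$ is a union of components of $G-W_A$ inside the corresponding set $X_0$. Thus $d(X_A)\le5\lambda(t_A+1)$, and $X_A$ contains at most $t_A$ marked children of $A$. Since $d(C\setminus C^*)\le10\lambda$,
\[
d(J)\le d(D)+\sum_A5\lambda(t_A+1)+5k\lambda+\sum_A10\lambda t_A\le(5+15+5+20)k\lambda.
\]
Finally, let $t\in T\cap D$, and let $A$ be the smallest key node containing $t$. If $A$ is a leaf, then $t$ was deleted. Otherwise $t$ lies in a marked child $C$ of $A$, and $t\notin C^*$ by the choice of $A$. Either $C$ avoids $X_A$ or $C\setminus C^*$ was deleted, so $t\notin J$.
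\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frame}]
We may assume that $(\phi,T)$ is tight on $D$. Put $D_0=D$. For $j=0,\dots,r$, apply Lemma \ref{lem:shield} to $D$ and $Y=\partial D_j$, obtaining $J_j$ and $Z_j$, and put $D_{j+1}=D_j\setminus J_j$. Let $Z=\bigcup_jZ_j$, and abort if its labels conflict. We have $|\partial D_j|\le d(D_j)=O(rk\lambda)$. So with probability $(k\lambda)^{-O(rk)}$, the labels on $Z$ agree with $\phi$ and $T\cap D\subseteq D_{r+1}$.

We claim that
\begin{equation}\label{eq:layer}
\text{every edge $uv$ with $u\in D_{j+1}\setminus Z$ and $v\notin D_{j+1}$ has exactly one end in $J_j$.}
\end{equation}
Indeed, $u\notin J_j\cup Z_j$, so $u\notin\partial D_j$. Hence $v\in D_j\setminus D_{j+1}\subseteq J_j$.

Let $J=(D_1\setminus D_{r+1})\setminus Z$. By \eqref{eq:layer} for $j=0$ and $j=r$, we have $w(J,V\setminus(J\cup Z))\le d(J_0)+d(J_r)\le90k\lambda$. Apply Lemma \ref{lem:peel} to $J$ and the labeled set $Z$. With probability $2^{-O(k^2)}\lambda^{-O(k)}$, some $J$-improvement $\phi'$ of $\phi$ agrees with all assigned labels and is constant on the pieces. As $J\subseteq D\setminus T$, the pair $(\phi',T)$ is a $D$-modification.

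Call $D_j\setminus D_{j+1}$ \emph{layer $j$}, for $1\le j\le r$. For a piece $K$, let $K^j=K\setminus D_{j+1}$. Then $\emptyset=K^0\subseteq\dots\subseteq K^r=K$, and $K$ meets layer $j$ exactly when $K^j\ne K^{j-1}$. By \eqref{eq:layer}, for each $j$,
\[
\sum_Kd(K^j)\le\sum_Kd(K)+d(J_j)=O(k\lambda).
\]
So only $O(rk)$ pieces have $d(K^j)\ge\lambda/4$ for some $j$. For any other piece $K$, the distinct non-empty sets $K^j$ form a light chain with top $K$, whose length is the number of layers that $K$ meets. By Lemma \ref{lem:chain}, these lengths sum to $O(k^2)$. Hence some layer $j$ meets only $O(rk+k^2/r)$ pieces.

Return $F=D_j$ for this $j$. Every vertex of $\partial D_j$ lies in $Z$ or in layer $j$, so it is either labeled already or belongs to one of these pieces. Complete $\psi$ by giving each of these pieces a uniformly random label. Then $\psi$ agrees with $\phi'$ with probability $k^{-O(rk+k^2/r)}$. The overall success probability is $f^{-O(1)}$.
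\end{proof}

\section{Reduction to instances with logarithmic optimum value}\label{sec:reduction}

This step follows the rounding and sampling of \cite{LSS,CW}. We reinforce small cuts instead of deleting them, which keeps the graph connected.

\begin{lemma}\label{lem:sparsify}
Let $0<\epsilon\le1/10$ and $0<\OPT\le\lambda\le2\OPT$. In time $(n/\epsilon)^{O(1)}$ one can sample a multigraph $H$ on $V$ such that, with high probability, $H$ has optimum value $O(k\epsilon^{-3}\log n)$ and every optimum of $H$ has cost at most $(1+O(\epsilon))\OPT$ in $G$.
\end{lemma}
\begin{proof}
Cap all weights at $3\lambda$. A cut whose value is below $3\lambda$ before or after capping is unaffected. Let $\theta=\epsilon\lambda/k$, and call two vertices equivalent if no cut of value below $\theta$ separates them. There are fewer than $k$ classes. Otherwise, splitting one part at a time along such cuts would give a $k$-partition of cost below $\epsilon\lambda<\OPT$.

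Join the classes by fewer than $k$ edges of weight $\theta$, so that the minimum cut is at least $\theta$. Round the weight between each pair of vertices up to a multiple of $\eta=\epsilon\lambda/n^2$. These two steps raise every cut by at most $2\epsilon\lambda$. Dividing by $\eta$ gives a multigraph with $(n/\epsilon)^{O(1)}$ edges and minimum cut at least $\mu=\theta/\eta$.

Karger's sampling theorem \cite{Ka99} states that there is a constant $c_1$ such that, if each edge of a multigraph with minimum cut at least $\mu$ is kept independently with probability $p=\min\{1,c_1\epsilon^{-2}\mu^{-1}\log n\}$, then with high probability every cut is within a factor $1\pm\epsilon$ of its expectation. Let $H$ be this sample. Its optimum value is $O(p\lambda/\eta)=O(k\epsilon^{-3}\log n)$. An optimum of $H$ has cost at most $\frac{1+\epsilon}{1-\epsilon}(1+4\epsilon)\OPT<3\lambda$ in the capped graph, and hence the same cost in $G$.
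\end{proof}

\section{Proof of Theorem \ref{thm:pas}}\label{sec:pas}

\begin{proof}
Assume that $\OPT>0$, and scale $\epsilon$ down by a constant. For every power of two $\lambda\le2w(E)$, sample $H$ by Lemma \ref{lem:sparsify} and run Theorem \ref{thm:fpt} on $H$ with the bound $O(k\epsilon^{-3}\log n)$. Return the partition that is cheapest in $G$. One of the values $\lambda$ lies in $[\OPT,2\OPT]$, which gives the approximation guarantee.

The run-time is $k^{O(k^2/r)}(k\epsilon^{-3}\log n)^{O(rk)}n^{O(1)}$. For every positive integer $s$ we have $(\ln n)^s\le s!\,n$, so $(\log n)^{O(rk)}\le k^{O(rk)}n$. Since $rk=O(k^2/r)$, the run-time is $k^{O(k^2/r)}(1/\epsilon)^{O(rk)}n^{O(1)}$.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

We use Dinur's quasi-linear PCP theorem \cite{Dinur}, combined with the linear-size occurrence reduction of \cite{PY91}. There are constants $B\ge3$ and $\gamma>0$ and a polynomial-time reduction from 3-SAT with $s$ clauses to formulas with $m\le s(\log s)^{O(1)}$ clauses, as follows. Each clause has at most three literals, on distinct variables, and each variable occurs at most $B$ times. A satisfiable input gives a satisfiable formula. For an unsatisfiable input, every assignment violates at least $\gamma m$ clauses.

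\begin{proof}[Proof of Theorem \ref{thm:hard}]
We may assume that $m$ is large. Let $k=\lceil c_2\sqrt m\rceil$ for a large constant $c_2$ to be chosen. Color the literals with $k$ colors so that two literals differ in color whenever they are on the same variable or their variables share a clause. Each literal conflicts with $O(B)$ others. Greedily taking a least used admissible color therefore uses each color $O(m/k)$ times.

\emph{Construction.}
Create $k$ \emph{cores}, one for each color, and join every two of them by an edge of weight $2$. Create a vertex for each variable and each clause. The \emph{list} of a variable consists of the colors of its two literals, and the list of a clause consists of the colors of its literals. The \emph{formula edges} join each of these vertices to each core in its list with weight $B$, and each clause to each of its variables with weight $1$. Add $c_3m$ \emph{filler} vertices, where the integer $c_3$ depends only on $B$ and is fixed below. Finally, join each of the $N$ non-core vertices to every core with weight $6/k$. Uniform attachments of this kind are also used in \cite{BFK}. Multiplying by $k$ makes all weights integers.

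Suppose that the cores lie in different parts. Let part $i$ contain core $i$ and $n_i$ non-core vertices, and let $g_i$ be the weight of the formula edges leaving it. Its load is
\begin{equation}\label{eq:load}
2(k-1)+6N/k+6n_i(k-2)/k+g_i.
\end{equation}
So the average load depends only on the weight of the cut formula edges. Moving a vertex from a part outside its list into a part in its list does not increase this weight. Once all vertices obey their lists, declare a literal true if its variable lies in the part of its color. By the choice of the coloring, each clause has at most one uncut unit edge, and it has one exactly when it lies in the part of one of its true literals.

It follows that there is a number $\lambda_0=2(k-1)+O(c_3m/k)$, computable from the formula, with two properties. A satisfying assignment gives a placement that obeys the lists and has average load $\lambda_0$. If every assignment violates $\gamma m$ clauses, then the average load is always at least $\lambda_0+2\gamma m/k$.

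\emph{Completeness.}
Place the variables and clauses according to a satisfying assignment. Each color is in $O(m/k)$ lists. So we can choose $c_3$ such that, before the fillers are placed, the last two terms of \eqref{eq:load} sum to at most $c_3m/k$ for every $i$. Place the fillers one at a time into a part for which \eqref{eq:load} is smallest. Each raises that value by between $3$ and $6$, and the total increase is at least $3c_3m$. Hence a part of largest final load has received a filler, and the final loads differ by at most $6$. Thus $\OPT\le\lambda_0+6$. We now fix $c_2$ so large that $\lambda_0\le2.5k$.

\emph{Soundness.}
A part with between $2$ and $k-2$ cores has load at least $4(k-2)>3k$. If a part has at least $k-1$ cores, then at least $k-2$ non-core vertices lie outside it, so its load is at least $6(k-1)(k-2)/k>3k$. For an unsatisfiable input we therefore have $\OPT\ge\min\{3k,\lambda_0+2\gamma m/k\}$.

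Since $m/k=\Omega(k)$, the two cases differ by a constant factor greater than one. This proves NP-hardness. The second statement follows from $k\le\sqrt s\,(\log s)^{O(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For \mmkc, the quadratic exponent can be confined to a factor that depends only on $k$, and Theorem \ref{thm:hard} indicates that it is needed there. We do not know whether the two ends of Theorem \ref{thm:pas} can be combined into the run-time $2^{O(k^2)}(1/\epsilon)^{O(k)}n^{O(1)}$, or whether Lemma \ref{lem:peel} can be derandomized. Lemma \ref{lem:chain} relies on the max objective, so our bounds do not cover the $\ell_p$-norm objectives that the method of \cite{CW} handles. Finally, Theorem \ref{thm:hard} excludes a polynomial-time approximation scheme unless P${}={}$NP, but it leaves open the question from \cite{CW} of whether a constant factor is achievable.

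\begin{thebibliography}{99}
\bibitem{Baker} B.~Baker, \emph{Approximation algorithms for NP-complete problems on planar graphs}, J. ACM 41 (1994).
\bibitem{BFK} N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor, and R.~Schwartz, \emph{Min-max graph partitioning and small set expansion}, SIAM J. Comput. 43 (2014).
\bibitem{BCW} C.~Beideman, K.~Chandrasekaran, and W.~Wang, \emph{Counting and enumerating optimum cut sets for hypergraph $k$-partitioning problems for fixed $k$}, arXiv:2204.09178.
\bibitem{CC23} K.~Chandrasekaran and C.~Chekuri, \emph{Min-max partitioning of hypergraphs and symmetric submodular functions}, Combinatorica 43 (2023).
\bibitem{CW} K.~Chandrasekaran and W.~Wang, \emph{Fixed parameter approximation scheme for min-max $k$-cut}, Math. Program. (2023), 1093--1144; arXiv:2011.03454.
\bibitem{Ch77} B.~Cherkassky, \emph{A solution of a problem on multicommodity flows in a network}, Ekonomika i Matematicheskie Metody 13 (1977).
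\bibitem{CCHPP} R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk, \emph{Designing FPT algorithms for cut problems using randomized contractions}, SIAM J. Comput. 45 (2016).
\bibitem{Cl95} K.~Clarkson, \emph{Las Vegas algorithms for linear and integer programming when the dimension is small}, J. ACM 42 (1995).
\bibitem{CLPPS} M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh, \emph{Minimum bisection is fixed-parameter tractable}, SIAM J. Comput. 48 (2019).
\bibitem{DJPSY} E.~Dahlhaus, D.~Johnson, C.~Papadimitriou, P.~Seymour, and M.~Yannakakis, \emph{The complexity of multiterminal cuts}, SIAM J. Comput. 23 (1994).
\bibitem{Dinur} I.~Dinur, \emph{The PCP theorem by gap amplification}, J. ACM 54 (2007).
\bibitem{GH94} O.~Goldschmidt and D.~Hochbaum, \emph{A polynomial algorithm for the $k$-cut problem for fixed $k$}, Math. Oper. Res. 19 (1994).
\bibitem{GHLL} A.~Gupta, D.~Harris, E.~Lee, and J.~Li, \emph{Optimal bounds for the $k$-cut problem}, J. ACM 69 (2022).
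\bibitem{Ka99} D.~Karger, \emph{Random sampling in cut, flow, and network design problems}, Math. Oper. Res. 24 (1999).
\bibitem{KS96} D.~Karger and C.~Stein, \emph{A new approach to the minimum cut problem}, J. ACM 43 (1996).
\bibitem{KKPW} E.~J.~Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om, \emph{Flow-augmentation II: Undirected graphs}, ACM Trans. Algorithms 20 (2024).
\bibitem{KPST} E.~J.~Kim, C.~Paul, I.~Sau, and D.~Thilikos, \emph{Parameterized algorithms for min-max multiway cut and list digraph homomorphism}, arXiv:1509.07404.
\bibitem{La73} E.~Lawler, \emph{Cutsets and partitions of hypergraphs}, Networks 3 (1973).
\bibitem{LV} J.~Li and T.~Vaughn, \emph{Faster minimum $k$-cut I: Simple and sparse weighted graphs}, arXiv:2609.27781.
\bibitem{LSS} D.~Lokshtanov, S.~Saurabh, and V.~Surianarayanan, \emph{A parameterized approximation scheme for min $k$-cut}, SIAM J. Comput. 53 (2024); arXiv:2005.00134.
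\bibitem{Lo76} L.~Lov\'asz, \emph{On some connectivity properties of Eulerian graphs}, Acta Math. Acad. Sci. Hungar. 28 (1976).
\bibitem{Marx} D.~Marx, \emph{Parameterized graph separation problems}, Theoret. Comput. Sci. 351 (2006).
\bibitem{SH} MIT Hardness Group et al., \emph{ETH is dead, long live SH}, arXiv:2611.02650.
\bibitem{Molter} H.~Molter, \emph{Running-time lower bounds under FPT $\neq$ W[1]}, arXiv:2611.26080.
\bibitem{PY91} C.~Papadimitriou and M.~Yannakakis, \emph{Optimization, approximation, and complexity classes}, J. Comput. System Sci. 43 (1991).
\bibitem{ST04} Z.~Svitkina and \'E.~Tardos, \emph{Min-max multiway cut}, APPROX, 2004.
\end{thebibliography}

\end{document}
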